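# Kubo's formula for gapless lattice fermions beyond the Euler scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** For non-interacting metals in any dimension, and for edge modes, we prove Kubo's formula for slowly varying potentials with an error that is uniform in the switching rate. We also compute the nonlinear response and prove quantization of the edge current at finite voltage. For interacting chains, we show that Kubo's formula on one interval of rescaled switching rates implies it at every slower fixed rescaled rate.

## 1. Known results and what is new

A lattice Fermi gas starts at $t=-\infty$ in its Gibbs state at inverse temperature $\beta$. It is driven by the potential
$$\lambda\, e^{\eta t}\mu(\theta x),\qquad t\le 0,\qquad a:=\theta/\eta . \tag{1}$$
The *response* is the change of a local expectation value at $t=0$. Kubo's formula replaces it by its first-order term in $\lambda$. To my knowledge, the best results for this problem in gapless systems are the following.

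* **Porta and Singh** [1, Theorems 3.1 and 5.3] treat free chains and edge modes whose Fermi points are simple and have nonzero velocity. They require $\lambda=\theta$ and $a\le c|\log\eta|$. For chains, the error in response$/\lambda$ is $O(\eta^\gamma+\eta^{-3}\beta^{-1})$ for some $\gamma>0$. For an edge strip of width $\ell$, it is $O(\ell\eta^\gamma+e^{-c\ell}+\ell\eta^{-4}\beta^{-1})$.
* **Porta, Scola and Singh** [2] treat weakly interacting chains, with $\lambda=\theta$ and $a$ bounded. As they point out, their range of allowed couplings shrinks to zero as $a\to\infty$.

Both papers use the Wick rotation of [3]. Related work covers isolated bands with smooth observables over bounded macroscopic times [4], and uniform fields [5].

This paper proves the following.

1. For free fermions, Kubo's formula holds at points $|x|\le C/\theta$ with error $O(\theta+|\lambda|+\beta^{-2})$, **uniformly in $\eta\in(0,\infty)$ and in every dimension** (Theorem 2a). The four parameters are independent, and the power of $\theta$ is optimal.
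2. The full nonlinear response is determined at small fixed amplitude, for general switching protocols (Theorem 1). This gives a local adiabatic theorem for metals and quantization of the edge current at finite voltage (Theorem 2b,c).
3. For free chains and fixed $a$, no spectral assumption is needed (Theorem 3). This settles the degenerate and zero-velocity cases left open in [1, Remark 2.2(iii)].
4. For the interacting chains of [2], **one range of couplings works for every $a\ge1$**, and $a$ may diverge as $\theta\to0$ (Corollary 5). This follows from an estimate valid at any interaction strength (Theorem 4).

Corollary 5 uses the theorem of [2] as input. Unlike Theorem 2, it is not uniform in $\eta$.

## 2. Results for free fermions

### Setting

Sites are $(x,y)\in\mathbb Z^d\times\mathbb Y$ with $\mathbb Y\subset\mathbb Z^{d'}$. A bulk system has $\mathbb Y=\{0\}$. A half-plane has $d=1$ and $\mathbb Y=\mathbb N$. Put $\mathcal K=\ell^2(\mathbb Y;\mathbb C^M)$ and $\langle s\rangle=(1+|s|^2)^{1/2}$.

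The Hamiltonian $H$ on $\ell^2(\mathbb Z^d;\mathcal K)$ is bounded, self-adjoint, of finite range, and translation invariant in $x$. The transform $\hat\psi(k)=\sum_xe^{-ik\cdot x}\psi(x)$ fibers it into operators $H(k)$. The Fermi level is $0$.

**Assumption (F).** There is $\delta>0$ such that each $H(k)$ has at most one spectral point in $(-6\delta,6\delta)$. On the open set $\mathcal B$ where there is one, call it $e(k)$ and call its eigenprojection $P(k)$. For some $c>0$, $e^{c|y|}P(k)$ is a smooth family of bounded operators on $\mathcal B$.

By perturbation theory $e$ and $P$ are smooth, so the last condition is automatic in the bulk. The rank of $P$ may exceed one. Set
$$v=\nabla e,\qquad v_*=\inf_{\mathcal B}|v|,\qquad \Sigma=\{e=0\},\qquad \mathcal B_s=\{|e|\le s\delta\}.$$
We assume $\Sigma\neq\emptyset$. The sets $\mathcal B_s$ are compact for $s<6$. If $v\ne0$ on $\Sigma$, then $v_*>0$ after decreasing $\delta$. The assumptions of [1], in infinite volume, are the case $d=1$, $v_*>0$, $\operatorname{rank}P=1$.

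We use macroscopic time $T=\theta t$. Let $V(T)$ be multiplication by a real function $w(T,\theta x,\theta y)$, and let $U(T,T')$ be the propagator of $i\theta\partial_T\psi=(H+V(T))\psi$. Put $f_\beta(E)=(1+e^{\beta E})^{-1}$, and let $f_\infty$ be its pointwise limit.

Let $O$ be a trace-class operator supported in $|x|\le r$, with $r$ fixed. The response of its second quantization is
$$\Delta(O)=\lim_{T\to-\infty}\operatorname{tr}O\big(U(0,T)f_\beta(H)U(T,0)-f_\beta(H)\big).$$
The limit exists if $\int\|V\|\,dT<\infty$. For $\beta<\infty$ it is the $L\to\infty$ limit of the response in [1], because the Dyson series converges strongly term by term. Letting $\beta\to\infty$ then gives the case $\beta=\infty$.

The band symbol of $O$ is
$$o(k)=\operatorname{tr}\Big(P(k)\sum_{x,x'}e^{-ik\cdot(x-x')}O(x,x')\Big).$$
For the bulk density, $o=\operatorname{rank}P$. For the current $j=i[H,1_{x>0}]$ in $d=1$, the inner sum is $H'(k)$, so $o=v\operatorname{rank}P$. On the half-plane, the density and current restricted to $y<\ell$ have trace norm $O(\ell)$ and have these symbols up to $O(e^{-c\ell})$. We write $j^\ell$ for the restricted current.

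For $F(Z)=\int e^{i\xi\cdot Z}\hat F(d\xi)$, put $\|F\|_*=\int\langle\xi\rangle^4|\hat F|(d\xi)$. This norm is translation invariant and controls the $C^4$ norm.

**Definition.** The potential $w(T,X,Y)$ has *size at most $\varepsilon$* if $w=w_1+w_2$ with the following properties. Each $w_i$ is real, and is $C^1$ and integrable in $T\le0$ for the norm $\|\cdot\|_*$. The part $w_2$ vanishes unless $T\le-1$ and $|X|\le v_*|T|/4$. Finally,
$$\int_{-\infty}^0\big(\langle T\rangle^3\|w_1\|_*+\|\partial_Tw_1\|_*+\|\partial_Tw_2\|_*\big)\,dT\le\varepsilon. \tag{2}$$

In particular $\|w_i(T)\|_*\le\varepsilon$. Only the total variation of $w_2$ enters (2), so it may be switched on arbitrarily slowly.

For $p\in\mathcal B_4$, consider the classical motion
$$\dot X=v(K),\qquad \dot K=-\nabla_Xw(T,X,0),\qquad (X,K)|_{T=0}=(0,p). \tag{3}$$

**Theorem 1 (nonlinear response).** Assume (F). There are $\varepsilon_0,c,C>0$, depending only on $H,\delta,r$, with the following property. If $w$ has size at most $\varepsilon\le\varepsilon_0$, then $K_-(p)=\lim_{T\to-\infty}K(T,p)$ exists in $\mathcal B_5$. For all $0<\theta\le1$ and $1\le\beta\le\infty$,
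$$\Big|\Delta(O)-\int_{\mathcal B_4}\big[f_\beta(e(K_-(p)))-f_\beta(e(p))\big]\,o(p)\frac{dp}{(2\pi)^d}\Big|\le C\|O\|_1\,\varepsilon\,(\theta+e^{-c\beta}).$$

Now take the protocol (1), with a real profile $\mu(X,Y)\in C_c^\infty$. Let $O_x$ be the translate of $O$ by $x$. Constants may now also depend on $\mu$.

**Theorem 2 (all switching rates).** Assume (F) and $v_*>0$. Put $\Lambda=1+\min(a,|\theta x|)$. The following hold for all $\eta>0$, $0<\theta\le1$, $1\le\beta\le\infty$ and $0<|\lambda|\le c\Lambda^{-4}$.

**(a) Kubo's formula.** Let $d\sigma$ be surface measure on $\Sigma$ (counting measure if $d=1$), and define
$$\chi_O(X,a)=-\int_\Sigma\frac{o(k)\,d\sigma(k)}{(2\pi)^d|v(k)|}\Big[\mu(X,0)-\frac1a\int_{-\infty}^0e^{T/a}\mu(X+Tv(k),0)\,dT\Big].$$
Then
$$\big|\lambda^{-1}\Delta(O_x)-\chi_O(\theta x,a)\big|\le C\|O\|_1\Lambda^8\big(\theta+|\lambda|+\beta^{-2}\big). \tag{4}$$
The Kubo coefficient $\partial_\lambda\Delta(O_x)|_{\lambda=0}$ obeys the same bound with $\lambda=0$.

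**(b) Local adiabatic theorem.** With $V_0=\lambda\mu(\theta x,0)$,
$$\Big|\Delta(O_x)-\int_{\mathcal B_4}\big[f_\beta(e+V_0)-f_\beta(e)\big]\frac{o\,dk}{(2\pi)^d}\Big|\le C|\lambda|\Big(\frac\eta\theta\sup_{\mathcal B_4}|o|+\|O\|_1\Lambda^4(\theta+e^{-c\beta})\Big).$$

**(c) Quantization at finite voltage.** On the half-plane let $\nu=\sum_{k\in\Sigma}\operatorname{rank}P(k)\operatorname{sgn}v(k)$. Then
$$\Big|\Delta(j_x^\ell)+\frac{\nu}{2\pi}V_0\Big|\le C|\lambda|\Big(\frac\eta\theta+e^{-c\ell}+\ell\Lambda^4(\theta+e^{-c\beta})\Big).$$

There is no $\lambda^2$ error in (b) or (c).

For $d=1$, $\chi_O$ is the formula of [1]. In the regime of [1], the right side of (4) is $O(\eta|\log\eta|^9+|\log\eta|^8\beta^{-2})\|O\|_1$, uniformly in $x$. So (4) contains both main theorems of [1], with any $\gamma<1$.

Next let $d=1$ and $\mathbb Y=\{0\}$, and drop (F). By Rellich's theorem [7, §II.6], $H(k)=\sum_ie_i(k)P_i(k)$ for $k\in\mathbb R$, with distinct real-analytic functions $e_i$ and real-analytic orthogonal projections $P_i$.

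Let $\alpha$ run over the pairs $(i,k)$, $k\in[0,2\pi)$, at which $e_i$ changes sign. Put $s_\alpha=+1$ for an upward crossing and $s_\alpha=-1$ for a downward one. Let $v_\alpha=e_i'(k)$, which may vanish, and let $o_\alpha$ be the symbol formed with $P_i(k)$.

**Theorem 3 (every chain).** Let $\beta=\infty$. There is $\gamma=\gamma(H)>0$ such that, for all $x$, $0<\theta\le1$ and $0<|\lambda|\le c(1+a)^{-4}$,
$$\Big|\frac{\Delta(O_x)}\lambda+\sum_\alpha\frac{s_\alpha o_\alpha}{2\pi}\int_{-\infty}^0e^{T/a}\mu'(\theta x+Tv_\alpha)\,dT\Big|\le C\|O\|_1(1+a)^8(\theta^\gamma+|\lambda|).$$

A point with $v_\alpha=0$ contributes a term proportional to $a$, whereas the density is bounded. So in general this formula cannot hold uniformly in $\eta$.

## 3. Results for interacting chains

Let $\mathcal H=\sum_{x\in\mathbb Z}h_x$, where the $h_x$ are translates of a local, self-adjoint, number-conserving element of the CAR algebra. The chemical potential is included in $h_x$. Let $\tau_t$ be the dynamics, $n_x$ the density, and $j_x=i[\mathcal H,\sum_{x'>x}n_{x'}]$ the current. Let $\omega$ be any translation-invariant ground state.

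As in [2], take $\lambda=\theta$ in (1), and take a real $\mu$ with $\hat\mu\in C_c^\infty$. For $O=n_x$ or $j_x$, let $R(a)$ be the response at fixed $\theta$. Its normalized deviation from Kubo's formula is
$$D(a)=\frac{R(a)}\theta+i\int_{-\infty}^0e^{\eta t}\sum_{x'}\mu(\theta x')\,\omega\big([O,\tau_t(n_{x'})]\big)\,dt.$$

**Theorem 4.** There are $c,C>0$, depending only on $h_0$ and $\mu$, such that for all $x$ and $1\le a\le 1/(2\theta)$,
$$|R(a)|\le Ce^{Ca^3}\theta,\qquad |D(a)|\le Ce^{Ca^3}\Big(\sup_{1/2\le a'\le1}|D(a')|\Big)^{c/a^2}.$$

The models of [2] have finite-range hopping plus $\kappa$ times a finite-range density–density interaction. Their Fermi points are distinct and simple, with nonzero velocities. They satisfy $k_1-k_2=k_3-k_4 \pmod{2\pi}$ only if $k_1=k_2,\ k_3=k_4$ or $k_1=k_3,\ k_2=k_4$.

Let $D_{\beta,L}$ be defined like $D$, for the Gibbs state on a ring of length $L$, at a fixed site $x$. We use this case of the main theorem of [2]:

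> There are $\kappa_0,\gamma>0$ such that, for $|\kappa|\le\kappa_0$, $\frac12\le a\le1$ and small $\eta$, one has $D_{\beta,L}(a)=O(\eta^\gamma)+O(\eta^{-3}\beta^{-1})$ for large $\beta,L$, uniformly in $L$.

**Corollary 5.** For the same $\kappa_0$, all $|\kappa|\le\kappa_0$, small $\theta$ and $1\le a\le1/(2\theta)$,
$$\limsup_{\beta\to\infty}\limsup_{L\to\infty}|D_{\beta,L}(a)|\le Ce^{Ca^3}\theta^{c/a^2}.$$
Thus, at fixed coupling, Kubo's formula holds for every fixed $a\ge1$. It also holds uniformly for $1\le a\le c'|\log\theta|^{1/5}$, with $c'>0$ small.

## 4. Proof of Theorem 1

We evolve the observable backwards in time. Its components far from the Fermi level stay far from it. The remaining component is a WKB state that moves away ballistically, so it does not feel the remote past.

### 4.1 Reductions

By linearity and the spectral theorem we may take $O=|u\rangle\langle u|$, with $u$ a unit vector supported in $|x|\le r$. Then $o=\|P\hat u\|^2$, and each derivative of $\hat u$ is bounded in terms of $r$.

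Choose an even $\chi_0\in C_c^\infty(-\delta,\delta)$ that equals $1$ near $0$ and is nonincreasing in $|E|$. Put
$$f=\chi_0f_\beta+(1-\chi_0)1_{E<0}.$$
Then $f$ is nonincreasing, $f(-E)=1-f(E)$, and $f=0$ on $[\delta,\infty)$. The difference $f_\beta-f$ is smooth, with $C^4$ norm $O(e^{-c\beta})$.

Differentiating $U(0,T)(H+V(T))U(T,0)$ in $T$ gives $\|U(0,T)HU(T,0)-H\|\le C\varepsilon$. Cut off $f_\beta-f$ outside the spectrum of $H$, and use its Fourier representation together with $\|e^{isA}-e^{isB}\|\le|s|\|A-B\|$. This shows that replacing $f_\beta$ by $f$ changes $\Delta(O)$ by $O(\varepsilon e^{-c\beta})$. The same holds for the classical integral, by (6) below. From now on we work with $f$.

### 4.2 The Fermi sea

**Lemma 6.** For small $\varepsilon$, $|E|\le2\delta$ and all $T_0,T_1\le0$,
$$\|1(H\ge E+\delta)\,U(T_1,T_0)\,1(H\le E)\|\le C\varepsilon\theta.$$

*Proof.* We use a moving cutoff, as in the propagation estimates of Sigal and Soffer (see [8]). Take $T_0<T_1$; the other case is the same with time reversed.

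Attach linear ramps to $V$ at both ends, so that it starts and ends at $0$. Their effect on $U$ vanishes with their duration. Put $\varrho=\|\dot V\|+\theta^{-1}\|[H,\dot V]\|$. Since $H$ has finite range, (2) gives $\int\varrho\le\varepsilon':=C\varepsilon$, whatever the duration of the ramps.

Set
$$A(T)=H+V(T)-\frac{\delta}{2\varepsilon'}\int^T\varrho,$$
where the integral starts at the initial time. The potentials commute with each other, so for small $\varepsilon$,
$$\dot A\le-\frac{\delta}{4\varepsilon'}\varrho,\qquad \|[A,\dot A]\|\le\theta\varrho.$$

Choose a smooth step $G$, equal to $0$ below $E$ and to $1$ above $E+\delta/2$, with $G'=g^2$ and $g\in C_c^\infty$. Put $F=G^{9/2}\in C^4$. Then $FF'=h^2$ with $h=\frac3{\sqrt2}G^4g\in C_c^\infty$. The Fourier representation, with a cutoff outside the spectrum of $A$, gives
$$\|[h(A),\dot A]\|+\|\partial_TF(A)-F'(A)\dot A\|\le C\|[A,\dot A]\|\le C\theta\varrho.$$

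Let $\psi$ be a normalized solution starting in the range of $1(H\le E)$. Then $N=\|F(A)\psi\|$ starts at $0$. Since $F(A)$ commutes with $H+V$,
$$\begin{aligned}\tfrac12\partial_TN^2&\le\langle h(A)\psi,\dot A\,h(A)\psi\rangle+C\theta\varrho\,(\|h(A)\psi\|+N)\\&\le C\varrho\,(\varepsilon'\theta^2+\theta N).\end{aligned}$$
The second line follows by maximizing over $\|h(A)\psi\|$. Integration gives $\sup N^2\le C(\varepsilon^2\theta^2+\varepsilon\theta\sup N)$, so $N\le C\varepsilon\theta$. At the final time, $F(A)=1$ on the range of $1(H\ge E+\delta)$. ∎

Fix a real $\phi\in C_c^\infty(-3\delta,3\delta)$ equal to $1$ on $[-2\delta,2\delta]$. Put $Z_T=U(0,T)f(H)U(T,0)-f(H)$. Lemma 6 bounds both
$$f(H)U(T,0)1(H\ge2\delta)\quad\text{and}\quad(1-f(H))U(T,0)1(H\le-2\delta)$$
by $C\varepsilon\theta$. Hence $\|Z_T(1-\phi(H))\|\le C\varepsilon\theta$, and
$$\langle u,Z_Tu\rangle=\langle\phi(H)u,Z_T\phi(H)u\rangle+O(\varepsilon\theta). \tag{5}$$

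### 4.3 The classical flow

Extend $e$ from a neighbourhood of $\mathcal B_5$ to a smooth function on the torus. Solve (3) with $w_1$ in place of $w$, for all $p$. Write $m(T)=\|w_1(T)\|_*$.

As long as $\|K(s)-\mathrm{id}\|_{C^3}\le1$ for $s\in[T,0]$, we have $\|X(s)\|_{C^3}\le C|s|$. By the chain rule, $\|\dot K(s)\|_{C^3}\le C\langle s\rangle^3m(s)$. So (2) and a continuity argument give, for all $T\le0$,
$$\|K(T)-\mathrm{id}\|_{C^3}\le C\varepsilon,\qquad\|X(T)-Tv\|_{C^3}\le C\varepsilon|T|. \tag{6}$$
Thus $K(T)$ is a diffeomorphism of the torus, and it converges in $C^3$ as $T\to-\infty$.

For $p\in\mathcal B_4$ and small $\varepsilon$, it follows that
$$K\in\mathcal B_5,\qquad |e(K)-e(p)|\le\delta,\qquad |X(T,p)|\ge\tfrac34v_*|T|. \tag{7}$$
These trajectories avoid the support of $w_2$, so they solve (3) for $w$ itself.

Define $q$ and $S$ by
$$q(T,K(T,p))=X(T,p),\qquad S(T,K(T,p))=\int_0^T\big[e(K)+w_1-X\cdot\nabla_Xw_1\big]ds,$$
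with the integrand evaluated along the trajectory. By the equations of motion, $\partial_p[S(T,K)]-X\cdot\partial_pK$ has zero $T$-derivative. It vanishes at $T=0$. Hence
$$\nabla_kS=q,\qquad\partial_TS=e(k)+w_1(T,q,0),\qquad S(0,k)=0. \tag{8}$$
By (6) and (8), $\|q\|_{C^3}\le C|T|$ and $|\partial_Tq|\le C\langle T\rangle$.

### 4.4 The potential on a WKB state

**Lemma 7.** Let $S\in C^3$ be real, $q=\nabla S$ and $Q=1+\|q\|_{C^2}$. For a function $F(X,Y)$ put
$$F_S=e^{iS/\theta}F(\theta x,\theta y)e^{-iS/\theta},\qquad \mathcal E=\nabla_XF(q,0),\qquad \mathcal E^\perp=\nabla_YF(q,0),$$
$$\mathcal L=i\big(\mathcal E\cdot\nabla_k+\tfrac12\operatorname{div}_k\mathcal E\big)+\mathcal E^\perp\cdot y.$$
Then, for $\mathcal K$-valued $b(k)$ and uniformly in $k$,
$$\|F_Sb-F(q,0)b\|\le C\theta Q\|F\|_*\|\langle y\rangle b\|_{C^1},$$
$$\|F_Sb-F(q,0)b-\theta\mathcal Lb\|\le C\theta^2Q^2\|F\|_*\|\langle y\rangle^2b\|_{C^2}.$$

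*Proof.* The operator $e^{i\theta\xi\cdot x}$ translates $k$ by $\theta\xi$. Therefore
$$(F_Sb)(k)=\int\hat F(d\xi,d\xi')\,\exp\Big(i\int_0^1\xi\cdot q(k-s\theta\xi)\,ds\Big)\,e^{i\theta\xi'\cdot y}\,b(k-\theta\xi).$$
For $n=1,2$, the $n$-th $\theta$-derivative of the integrand is bounded by $C\langle(\xi,\xi')\rangle^{2n}Q^n\|\langle y\rangle^nb\|_{C^n}$. At $\theta=0$ the first derivative is
$$e^{i\xi\cdot q}\big(-\tfrac i2\,\xi\cdot(Dq)\xi-\xi\cdot\nabla_k+i\xi'\cdot y\big)b,$$
which integrates to $\mathcal Lb$. Apply Taylor's theorem. ∎

### 4.5 A WKB solution valid for all times

We use the WKB method for Bloch electrons (compare [6]) in the momentum representation, together with Kato's parallel transport [7]. From now on $\mathcal E,\mathcal E^\perp,\mathcal L$ refer to $F=w_1(T)$ and the phase (8).

**Leading amplitude.** For $p\in\mathcal B_4$, solve
$$\dot z=\big([\dot P,P]-iP\,\mathcal E^\perp\!\cdot y\,P\big)z,\qquad z(0,p)=\phi(e(p))P(p)\hat u(p).$$
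The coefficients are evaluated at $K(T,p)$, and $\dot P=-\mathcal E\cdot\nabla P$. Put $z=0$ for all other $p$.

The generator is bounded and anti-self-adjoint, so $\|z\|$ is constant. With $P^\perp=1-P$ we have $\partial_T(P^\perp z)=-\dot PP^\perp z$, so $Pz=z$. The $C^2$ norm of the generator in $p$ is at most $C\langle T\rangle^2m$, so Gronwall's lemma gives $\|z\|_{C^2}\le C$.

Let $\mathcal J=\det D_pK$, so that $\dot{\mathcal J}=-(\operatorname{div}\mathcal E)\mathcal J$. Define
$$b_0(T,K(T,p))=\mathcal J^{-1/2}z(T,p).$$
Differentiate along the trajectories and use $\nabla b_0=(\nabla P)b_0+P\nabla b_0$. This gives
$$Pb_0=b_0,\qquad i\partial_Tb_0=P\mathcal Lb_0. \tag{9}$$
By (F), $\|\langle y\rangle^2b_0\|_{C^2}\le C$ and $\|\langle y\rangle\partial_Tb_0\|\le C\langle T\rangle m$.

**Corrector.** Let $\mathcal R=(H-e+P)^{-1}P^\perp$ be the reduced resolvent, and put
$$b_1=-\mathcal R\mathcal Lb_0=-\mathcal R\big(i\mathcal E\cdot(\nabla P)+\mathcal E^\perp\cdot y\big)b_0.$$
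The commutators of $\langle y\rangle$ with $H(k)$ and $P(k)$ are bounded and smooth in $k$. Hence so is its commutator with $\mathcal R$. It follows that
$$\|b_1\|\le Cm,\qquad\|\langle y\rangle b_1\|_{C^1}\le C\langle T\rangle m,\qquad\|\partial_Tb_1\|\le C\big(\langle T\rangle m+\|\partial_Tw_1\|_*\big). \tag{10}$$

**Residual.** Set $\psi=e^{-iS/\theta}(b_0+\theta b_1)$, and write $V=V_1+V_2$ according to $w=w_1+w_2$. Expand $e^{iS/\theta}(i\theta\partial_T-H-V_1)\psi$, using the second estimate of Lemma 7 for $b_0$ and the first for $b_1$.

The term of order $\theta^0$ vanishes by (8). The term of order $\theta$ is
$$(e-H)b_1+(i\partial_T-\mathcal L)b_0=P^\perp\mathcal Lb_0-P^\perp\mathcal Lb_0=0$$
by (9). What remains is $i\theta^2\partial_Tb_1$ and the two Taylor remainders. Thus
$$\|(i\theta\partial_T-H-V_1)\psi\|\le C\theta^2\big(\langle T\rangle^2m+\|\partial_Tw_1\|_*\big). \tag{11}$$

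**The remote past.** If $v_*=0$, then $w_2=0$ by continuity. Otherwise choose $\zeta\in C_c^\infty(\{|X|<v_*/2\})$ equal to $1$ for $|X|\le v_*/4$. Then $V_2=V_2\,\zeta(\theta x/|T|)$.

For $T\le-1$, apply Lemma 7 to $F=\zeta$, with parameter $\theta/|T|$ and phase $S/|T|$. Now $Q\le C$. By (7), $\zeta$ vanishes near $q/|T|$ on the supports of $b_0$ and $b_1$, so only the remainders survive:
$$\|V_2\psi\|\le C\varepsilon\theta^2\big(T^{-2}+m\big). \tag{12}$$

**Conclusion.** The time integrals of (11) and (12) are $O(\varepsilon\theta^2)$. Also $\theta\|b_1\|\le C\varepsilon\theta$, and $b_0(0)$ is the transform of $\phi(H)u$. Duhamel's formula therefore gives
$$\sup_{T\le0}\big\|U(T,0)\phi(H)u-e^{-iS(T)/\theta}b_0(T)\big\|\le C\varepsilon\theta.$$

The expectation of $f(H)$ in $e^{-iS/\theta}b_0$ is
$$\int f(e(k))\|b_0(T,k)\|^2\frac{dk}{(2\pi)^d}=\int f(e(K(T,p)))\,\phi(e(p))^2o(p)\frac{dp}{(2\pi)^d}.$$
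We may let $T\to-\infty$ even if $f$ is discontinuous, because $\|b_0(T,k)\|^2$ converges uniformly in $k$. Insert the result in (5). By (7), the difference $f(e(K_-(p)))-f(e(p))$ vanishes on $\mathcal B_4$ wherever $\phi(e(p))\neq1$, so the factor $\phi^2$ can be dropped. This proves Theorem 1. ∎

## 5. Proofs of Theorems 2 and 3

**Size of the protocol.** After translating $x$ to the origin,
$$w=\lambda e^{T/a}\mu(\theta x+X,Y).$$
Taking $w_1=w$ shows that its size is at most $C|\lambda|(1+a)^4$.

If $v_*>0$, take instead $T_0=C(1+|\theta x|)$ with $C$ large. Let $w_1=\chi_1(T/T_0)w$, where $\chi_1$ is smooth, equals $1$ on $[-1,0]$ and vanishes below $-2$. Then $w_2=w-w_1$ has the required support. Since $e^{T/a}$ has total variation $1$ for every $a$, the size is at most $C|\lambda|T_0^4$.

Hence Theorem 1 applies with $\varepsilon=C|\lambda|\Lambda^4$.

**Proof of Theorem 2(a).** Normalize $\|O\|_1=1$. Put $\tilde o=\phi(e)^2o$ and
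$$\Pi(p)=\int_{-\infty}^0\nabla_Xw(T,Tv(p),0)\,dT.$$
On $\mathcal B_4$ only $w_1$ contributes to $\Pi$. There, (2) and (6) give
$$\|\Pi\|_{C^3}\le C\varepsilon,\qquad \|K_--\mathrm{id}-\Pi\|_{C^1}\le C\varepsilon^2.$$
Consequently
$$(\tilde o/\det DK_-)\circ K_-^{-1}=\tilde o-\operatorname{div}(\tilde o\,\Pi)+O(\varepsilon^2).$$
Changing variables, we obtain for every bounded measurable $f$
$$\int\big[f(e(K_-))-f(e)\big]\tilde o\,dp=-\int f(e)\operatorname{div}(\tilde o\,\Pi)\,dk+O(\varepsilon^2). \tag{13}$$

For $|E|\le\delta$, put
$$I(E)=-\int_{e<E}\operatorname{div}(\tilde o\,\Pi)\,dk=-\int_{e=E}o\,\frac{\Pi\cdot v}{|v|}\,d\sigma.$$
Since $v_*>0$, the level sets depend smoothly on $E$, and $|I''|\le C\varepsilon$.

The main term of (13) is $\int I(E)\,(-df(E))$. Here $-df$ is an even probability measure with variance $4\int_0^\infty Ef(E)\,dE\le4\beta^{-2}$. So the main term equals $I(0)+O(\varepsilon\beta^{-2})$.

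Finally, the chain rule gives
$$\Pi\cdot v=w(0,0,0)-\int_{-\infty}^0(\partial_Tw)(T,Tv,0)\,dT.$$
Hence $I(0)=(2\pi)^d\lambda\chi_O(\theta x,a)$, which proves (4). Letting $\lambda\to0$ gives the bound on the Kubo coefficient. ∎

**Proof of Theorem 2(b).** The energy balance along (3) reads
$$e(K_-(p))=e(p)+V_0-\int_{-\infty}^0(\partial_Tw)(T,X(T,p),0)\,dT.$$
Since $\dot X=v(p)+O(\varepsilon)$ and $v_*>0$, the trajectory spends a time at most $C$ in the support of the profile. So the integral is bounded by $s=C|\lambda|/a$.

By monotonicity of $f_\beta$, omitting this integral changes $f_\beta(e(K_-))$ by at most
$$f_\beta(e+V_0-s)-f_\beta(e+V_0+s).$$
By the coarea formula, this has integral at most $Cs$ over $\mathcal B_4$. Now apply Theorem 1. ∎

**Proof of Theorem 2(c).** In (b), insert $o=v\operatorname{rank}P+O(e^{-c\ell})$. The error in $o$ contributes $O(|\lambda|e^{-c\ell})$. The function $e$ maps each component of $\mathcal B_4$ bijectively onto $[-4\delta,4\delta]$. So the main term is
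$$\frac\nu{2\pi}\int_{-4\delta}^{4\delta}\big[f_\beta(E+V_0)-f_\beta(E)\big]dE=-\frac{\nu V_0}{2\pi}\big(1+O(e^{-c\beta})\big).\qquad∎$$

**The order $\theta$ in (4) is optimal.** Take $H(k)=-\cos k$ and fix $a$. Let $\mu\ne0$ be even and nonincreasing on $[0,\infty)$. Reflection symmetry gives $\Delta(j_{-1})=-\Delta(j_0)$. On the other hand, $\chi_j(0,a)=0$ and
$$\partial_X\chi_j(0,a)=\frac1{\pi a}\int_{-\infty}^0e^{T/a}\mu'(T)\,dT>0.$$
The errors at $x=0$ and $x=-1$ therefore sum to $\theta\,\partial_X\chi_j(0,a)+O(\theta^2)$, for every $\lambda$ and $\beta$.

**Proof of Theorem 3.** Take $w_1=w$, so $\varepsilon=C|\lambda|(1+a)^4$. The shift $k\mapsto k+2\pi$ permutes the branches, so each branch has period $2\pi M!$.

Carry out §§4.3–4.5 for each branch on the circle of that length, with $\phi=1$. This is permitted because Lemma 7 is pointwise in $k$. The construction commutes with the shift, so the sum of the resulting WKB states is $2\pi$-periodic. Their leading terms are mutually orthogonal at each $k$, and they sum to $\hat u$ at $T=0$.

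Only the corrector must change, because $\mathcal R_i=\sum_{l\ne i}(e_l-e_i)^{-1}P_l$ is singular at band crossings. By analyticity there are finitely many crossings per period, each of order at most some $n$.

Multiply $b_1$ by a $2\pi$-periodic cutoff that vanishes within distance $\rho$ of the crossings, equals $1$ beyond distance $2\rho$, and has derivative $O(1/\rho)$. The bounds (10) lose at most a factor $\rho^{-n-1}$. The uncancelled part of $\theta P^\perp\mathcal Lb_0$ has $L^2$ norm $O(\theta m\rho^{1/2})$.

Duhamel's formula now gives the error $C\varepsilon(\theta\rho^{-n-1}+\rho^{1/2})$. With $\gamma=1/(2n+3)$ and $\rho=\theta^{2\gamma}$, this is $C\varepsilon\theta^\gamma$. Applying (13) to each branch gives
$$\Delta(O)=-\frac1{2\pi}\sum_i\int_0^{2\pi}f_\infty(e_i)\,(o_i\Pi_i)'\,dk+O\big(\|O\|_1(\varepsilon\theta^\gamma+\varepsilon^2)\big).$$
Integrate by parts. The endpoint terms cancel in the sum over $i$, and each sign change contributes $-s_\alpha o_\alpha\Pi_\alpha/2\pi$. ∎

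## 6. Proofs of Theorem 4 and Corollary 5

We bound $R/\theta$ for complex $a$, uniformly in $\theta$, and then continue analytically. The bound combines the twist argument of Bloch and of Lieb, Schultz and Mattis [9] with a partial rotation of time, in the spirit of [3].

Work in the GNS representation of $\omega$, with cyclic vector $\Omega$ and Hamiltonian $\mathsf H\ge0$, $\mathsf H\Omega=0$. For $g\in\ell^1(\mathbb Z)$ put
$$N(g)=\sum_xg_xn_x,\qquad J(g)=\sum_xg_xj_x,\qquad (dg)_x=g_{x+1}-g_x.$$

**Step 1: a form bound for the current.** The commutator $[\mathsf H,N(g)]$ is bounded, so $e^{\pm iN(g)}$ preserves the domain of $\mathsf H$. We have
$$\mathsf H_g:=e^{iN(g)}\mathsf He^{-iN(g)}=\mathsf H+\sum_x\big(e^{iN(g)}h_xe^{-iN(g)}-h_x\big).$$
By number conservation, in the $x$-th term we may replace $g$ by $g-g_x$ restricted to the support of $h_x$. Taylor expansion gives
$$\|\mathsf H_g-\mathsf H+J(dg)\|\le C\|dg\|_2^2. \tag{14}$$
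This holds for all real $g$, and for complex $g$ with $\|dg\|_\infty$ bounded.

For real $g$ and $s>0$, we have $\mathsf H_{\pm g/s}\ge0$. Hence
$$\pm J(dg)\le s\mathsf H+Cs^{-1}\|dg\|_2^2. \tag{15}$$
For complex $g$ we apply (15) to the real and imaginary parts.

**Step 2: complex parameters.** Let $\varphi$ be a complex Schwartz function and $\varphi_\theta(x)=\varphi(\theta x)$. Let $a$ lie in
$$\mathcal D=\{\tfrac14\le|a|\le\theta^{-1},\ |\arg a|\le\tfrac\pi4\},$$
and put $\eta=\theta/a$. Below, $B$ denotes any bound of the form $Ce^{C|a|^3}$, with $C$ uniform when $\|\varphi'\|_2+\|\varphi'\|_\infty$ is bounded.

With $N=N(\varphi_\theta)$, define
$$W(\varphi,a)=\sum_{n\ge0}(-i\theta)^n\int_{t_n\le\dots\le t_1\le0}e^{\eta(t_1+\dots+t_n)}\,\tau_{t_1}(N)\cdots\tau_{t_n}(N)\,dt.$$
This series converges in the CAR algebra and is holomorphic in $(\varphi,a)$. For real data it is the unitary interaction-picture propagator. By analytic continuation, $W(\bar\varphi,\bar a)^*=W(\varphi,a)^{-1}$. The response therefore extends holomorphically as
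$$R(O;\varphi,a)=\omega(W^{-1}OW)-\omega(O)=\omega(W^{-1}[O,W]).$$
Since $W$ is quasi-local, $R(j_x;\varphi,a)\to0$ as $|x|\to\infty$.

Put $\Psi(t)=W(e^{\eta t}\varphi,a)\Omega$. Performing the time integrals gives $\Psi(t)=\sum_ne^{n\eta t}\Psi_n$, where
$$\Psi_0=\Omega,\qquad\Psi_n=(in\eta-\mathsf H)^{-1}\theta N\Psi_{n-1}.$$
The resolvent has norm at most $1/(n\operatorname{Re}\eta)$. So $\Psi$ is entire in $t$ for the graph norm of $\mathsf H$, and $i\partial_t\Psi=(\mathsf H+\theta e^{\eta t}N)\Psi$.

Set $g_t=ae^{\eta t}\varphi_\theta$ and $\Phi(t)=e^{iN(g_t)}\Psi(t)$. Then
$$i\partial_t\Phi=\mathsf H_{g_t}\Phi.$$

**Step 3: norm and energy.** Follow the ray $t=e^{-i\pi/6}u$, $u\le0$. On it,
$$|e^{\eta t}|\le e^{c|\eta|u},\qquad\|dg_t\|_\infty\le C,\qquad\|dg_t\|_2^2\le C|a|^2\theta\,e^{2c|\eta|u}.$$
Since $\operatorname{Re}(-ie^{-i\pi/6})=-\frac12$, the estimates (14) and (15) give
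$$\begin{aligned}\partial_u\|\Phi\|^2&\le-\langle\Phi,\mathsf H\Phi\rangle+2|\langle\Phi,J(dg_t)\Phi\rangle|+C\|dg_t\|_2^2\|\Phi\|^2\\&\le C\|dg_t\|_2^2\|\Phi\|^2.\end{aligned}$$
As $u\to-\infty$, $\Phi\to\Omega$. Moreover $\int\|dg_t\|_2^2\,du\le C|a|^3$. Hence $\|\Phi(0)\|\le B$.

Write $\Phi_\varphi=\Phi(0)$ and $g=g_0$. Since $\Phi(t)=\Phi_{e^{\eta t}\varphi}$, we have
$$\mathsf H_g\Phi_\varphi=i\eta\,\partial_s\Phi_{s\varphi}|_{s=1}.$$
By Cauchy's estimate, this vector has norm at most $B\theta$. Using (14) and (15) again, we obtain
$$\|\Phi_\varphi\|\le B,\qquad\langle\Phi_\varphi,\mathsf H\Phi_\varphi\rangle\le B\theta. \tag{16}$$

**Step 4: an $\ell^2$ bound.** Let $\tilde\Phi$ be the vector $\Phi(0)$ for the data $(\bar\varphi,\bar a)$. It also obeys (16). Let $b$ be finitely supported with $\sum_xb_x=0$. Then $b$ is a discrete gradient and $\omega(J(b))=0$, so
$$\sum_xb_xR(j_x;\varphi,a)=\langle\tilde\Phi,e^{iN(g)}J(b)e^{-iN(g)}\Phi_\varphi\rangle.$$

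As in Step 1, conjugation changes $J(b)$ by at most $C\|b\|_2\|dg\|_2$ in norm. For $J(b)$ itself, use (15) with $s=\|b\|_2/\sqrt\theta$, together with (16). Recall that $\pm J\le A$ implies $|\langle\phi,J\psi\rangle|\le\|A^{1/2}\phi\|\|A^{1/2}\psi\|$. The sum is thus bounded by $B\sqrt\theta\,\|b\|_2$.

To remove the condition $\sum b_x=0$, apply this to $b-b(\cdot-n)$ and let $n\to\infty$. By duality,
$$\sum_x|R(j_x;\varphi,a)|^2\le B\theta. \tag{17}$$

**Step 5: pointwise bounds.** For complex $s$ with $|s|\le1$, put $r_s(z)=R(j_0;s\mu(\cdot+z),a)$. This function is entire in $z$, because $\hat\mu\in C_c^\infty$. By translation invariance,
$$r_s(z+\theta x)=R(j_x;s\mu(\cdot+z),a).$$
Integrating (17) over $\operatorname{Re}z\in[0,\theta]$ gives
$$\int_{\mathbb R}|r_s(X+iY)|^2dX\le B\theta^2\qquad(|Y|\le1).$$
The mean value property and Cauchy's estimate now give $|r_s|+|r_s'|\le B\theta$ on $\mathbb R$. This bounds the current response.

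For the density, the continuity equation at $t=0$ reads
$$\eta\,s\,\partial_sR(n_x;s\mu,a)=r_s(\theta x-\theta)-r_s(\theta x).$$
It holds for real data, and hence for complex data by analyticity. The right side is $O(B\theta^2)$. So $|\partial_sR(n_x;s\mu,a)|\le B\theta$ for $|s|=1$, and for $|s|\le1$ by the maximum principle. Integrate from $s=0$.

We conclude that $|R(O;s\mu,a)|\le B\theta$ for $O=n_x,j_x$ and $|s|\le1$. This proves the first claim of Theorem 4. The Kubo term is the $s$-derivative at $0$, so Cauchy's estimate also gives
$$|D(a)|\le Ce^{C|a|^3}\qquad(a\in\mathcal D). \tag{18}$$

**Step 6: continuation in $a$.** Fix $1\le A\le1/(2\theta)$. In the variable $\zeta=a^2$, consider the slit half-annulus
$$\{\tfrac1{16}<|\zeta|<4A^2,\ \operatorname{Re}\zeta>0\}\setminus[\tfrac14,1].$$
Let $\mathfrak h_A$ be the harmonic measure of the slit. By domain monotonicity, $\mathfrak h_A\ge\mathfrak h_1$.

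By positivity and Hopf's lemma, $\mathfrak h_1\ge c\operatorname{Re}\zeta$ on the half-circle $|\zeta|=2$, and $\mathfrak h_1\ge c$ on $[1,2]$. The maximum principle then gives
$$\mathfrak h_A(\zeta)\ge c\operatorname{Re}\Big(\frac1\zeta-\frac{\zeta}{16A^4}\Big)\qquad(2\le|\zeta|\le4A^2),$$
since the right side vanishes on the imaginary axis and on the outer circle. Thus $\mathfrak h_A(A^2)\ge c/A^2$ for every $A\ge1$.

By (18), $|D|\le B_A:=Ce^{CA^3}$ on this domain, and we may take $B_A\ge1$. Apply the maximum principle to the subharmonic function $\log|D|$; this is the two-constants theorem. It gives
$$|D(A)|\le B_A\Big(B_A^{-1}\sup_{[1/2,1]}|D|\Big)^{c/A^2}.$$
This proves Theorem 4. ∎

**Proof of Corollary 5.** Fix $\theta$ and $a$. Choose subsequences that realize the two upper limits and along which the Gibbs states converge, first as $L\to\infty$ and then as $\beta\to\infty$. The limit $\omega$ is a translation-invariant ground state [10, §5.3].

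At fixed $\theta$ and $\eta$, the series for $W$ converges uniformly in $L$. Each of its terms converges in norm as $L\to\infty$, by the existence of the infinite-volume dynamics. Hence $D_{\beta,L}(a')\to D(a')$ along these subsequences, for every $a'>0$.

The quoted theorem of [2] gives $\sup_{[1/2,1]}|D|\le C\theta^\gamma$. Now apply Theorem 4, whose constants do not depend on $\omega$. ∎
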